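\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bT}{\mathbf{T}_{2n,g_n}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\hgt}{\mathrm{ht}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\title{\bf A short proof that random triangulations of high genus\\ have logarithmic diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Budzinski, Chapuy and Louf showed, by way of an isoperimetric inequality, that a uniform triangulation with $2n$ faces and genus proportional to $n$ has diameter of order $\log n$. We give a short proof of both results whose only outside input is the Goulden--Jackson recursion. It uses neither local limits nor asymptotic enumeration. Instead, we read the recursion as a sum over weighted trees and graft one tree onto another.
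\end{abstract}

\section{Introduction and main results}

\paragraph{Random maps of high genus.}
Distances in a random planar quadrangulation of size $n$ are of order $n^{1/4}$~\cite{CS04}. When the genus grows linearly with the size, the average curvature is negative and distances should be only logarithmic. Ray confirmed this for maps with one face~\cite{Ray15}, and Mirzakhani proved a similar statement for random hyperbolic surfaces~\cite{Mir13}. For triangulations, Budzinski and Louf identified the local limit~\cite{BL21}. Building on that work, Budzinski, Chapuy and Louf~\cite{BCL} found the order of the diameter. Our purpose is to give a simpler proof of their theorem.

\paragraph{The diameter.}
Throughout, $\theta\in(0,\frac12)$ is fixed and $(g_n)$ is a sequence of integers with $g_n/n\to\theta$. The random map $\bT$ is uniform among rooted triangulations with $2n$ faces and genus $g_n$, and $\diam(\bT)$ is its diameter for the graph distance. \emph{With high probability} means with probability $1-o(1)$ as $n\to\infty$.

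\begin{thm}[Diameter, {\cite[Theorem 1]{BCL}}]\label{thm:diam}
For some $c_\theta,C_\theta>0$ that depend on $\theta$ alone, we have with high probability
\[c_\theta\log n\leq \diam(\bT)\leq C_\theta\log n.\]
\end{thm}

\paragraph{Isoperimetric inequalities.}
The difficult half is the upper bound, which comes from the absence of bottlenecks. Call a set $A$ of faces a \emph{cut} if both $A$ and its complement are nonempty and connected in the dual graph. Write $\partial A$ for the set of edges with exactly one side in $A$.

\begin{thm}[Isoperimetric inequality, {\cite[Theorem 3]{BCL}}]\label{thm:iso}
For some $K,\delta>0$ that depend on $\theta$ alone, with high probability every cut $A$ of $\bT$ with $K\log n\leq|A|\leq n$ satisfies $|\partial A|>\delta|A|$.
\end{thm}

In~\cite{BCL} this is stated for multicurves that separate the faces into two connected sets. Such a multicurve contains every edge between the two sets, so that version follows from the one above. The other results of~\cite{BCL}, on typical distances and the Cheeger constant, are not revisited here.

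\paragraph{The earlier proof and the new one.}
Let $\tau(n,g)$ be the number of rooted triangulations with $2n$ faces and genus $g$. A first moment bound on cuts requires comparing a product $\tau(n_1,h_1)\tau(n_2,h_2)$ with a single value of $\tau$. In~\cite{BCL}, this is done by estimating the numbers themselves. One starts from the limit of $\tau(n-1,g_n)/\tau(n,g_n)$ and from the formula $\tau(n,g)=n^{2g}e^{n\phi(g/n)+o(n)}$, both consequences of the local limit theorem of~\cite{BL21}. One then checks by computation that $\phi$ is concave, sharpens the error term for unbalanced cuts, and treats balanced and unbalanced cuts separately. We know of no other proof. Later work on the separating systole~\cite{Louf25}, on expander subgraphs~\cite{LL26} and on the constant for typical distances~\cite{Lions26} builds on the estimates of~\cite{BCL}.

We make the comparison directly. Proposition~\ref{prop:super} implies that
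\begin{equation}\label{eq:intro}
\tau(n_1,h_1)\,\tau(n_2,h_2)\leq e^{-c\min(n_1,n_2)}\,\tau(n_1+n_2+2,\,h_1+h_2)
\end{equation}
with $c>0$, as soon as the total genus is at least a fixed fraction of the total size. For $c=0$ this can be read off the Goulden--Jackson recursion~\cite{GJ08}, so the point is the exponential gain. To obtain it, we expand the recursion as a sum over trees with one unary node per handle. A unary node weighs about the square of the size of its subtree. This forces a typical tree to have linearly many unary nodes on one branch, and grafting a second tree at the end of that branch makes all of them heavier. The recursion, which is also an input of~\cite{BL21} and~\cite{BCL}, is the only result we quote. We make no attempt to obtain good constants.

\paragraph{Borrowed ideas.}
The overall plan, a first moment bound on separating curves followed by growth of balls, is that of~\cite{BCL} and has its roots in~\cite{Mir13}. The lower bound in Section~\ref{sec:lower} is the path count of~\cite{BCL}. Inequality~\eqref{eq:handle} and the device of filling holes with triangles are used in both~\cite{BL21} and~\cite{BCL}. Lemma~\ref{lem:ratio} is the bounded ratio lemma of~\cite{BL21}, proved there by surgery on maps and here on trees. Balls with their holes filled in, which we use in Section~\ref{sec:upper}, are a standard tool for random maps; see~\cite{Lions26} for high genus. What we believe to be new is the grafting argument of Section~\ref{sec:prel}.

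\paragraph{Structure of the paper.}
Section~\ref{sec:prel} contains the definitions and all the enumerative inequalities. Theorem~\ref{thm:iso} is proved in Section~\ref{sec:iso} and Theorem~\ref{thm:diam} in Section~\ref{sec:dist}.

\section{Preliminaries}\label{sec:prel}

\subsection{Definitions}

A \emph{triangulation} with $2n$ faces is a connected oriented surface obtained from $2n$ oriented triangles by gluing their $6n$ sides in pairs. Loops and multiple edges are allowed, and two sides of one triangle may be glued together. Triangulations are considered up to isomorphism and are \emph{rooted} at one of their $6n$ oriented edges. Those of genus $g$ form a set $\T(2n,g)$ of cardinality $\tau(n,g)$, and by Euler's formula they have
\[v=n+2-2g\]
vertices. The \emph{dual graph} has the faces as vertices, two faces being adjacent when they share an edge. Connectivity of sets of faces always refers to this graph.

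For $q\geq1$, the \emph{wheel} of perimeter $q$ is the disc made of $q$ triangles arranged around an inner vertex, its \emph{centre}. The $q$ edges leaving the centre are the \emph{spokes}. For $q=1$ the wheel is a triangle with two sides glued together.

\subsection{The Goulden--Jackson recursion as a sum over trees}

Put $f(n,g)=(3n+2)\tau(n,g)$ for $n\geq1$ and $g\geq0$. Put also $f(-1,0)=\frac12$, $f(0,0)=2$, and $f(n,g)=0$ in all other cases. Goulden and Jackson~\cite{GJ08} (see also~\cite[Theorem 4]{BL21}) proved that, for $n\geq0$ and $0\leq g\leq\frac{n+1}{2}$,
\[
f(n,g)=\frac{4(3n+2)}{n+1}\Bigg(n(3n-2)f(n-2,g-1)+\sum_{\substack{n_1+n_2=n-2\\ h_1+h_2=g}}f(n_1,h_1)f(n_2,h_2)\Bigg).
\]
It is convenient to index by vertices. For $v\geq1$ and $g\geq0$, write $N=v+2g$ and $F(v,g)=2f(N-2,g)$. Thus $F(1,0)=1$, and
\begin{equation}\label{eq:Ftau}
F(v,g)=(6n+4)\,\tau(n,g)\qquad\text{if } n=v+2g-2\geq1.
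\end{equation}
For $N\geq2$ the recursion becomes
\begin{equation}\label{eq:rec}
F(v,g)=w_1(N)\,F(v,g-1)+w_2(N)\sum_{\substack{v_1+v_2=v\\ h_1+h_2=g}}F(v_1,h_1)F(v_2,h_2),
\end{equation}
where $v_i\geq1$ and $h_i\geq0$ in the sum, the first term is absent if $g=0$, and
\[w_2(N)=6-\frac{2}{N-1},\qquad w_1(N)=2N^2\Big(1-\frac2N\Big)\Big(3-\frac8N\Big)w_2(N).\]
Only $w_1(N)$ for $N\geq3$ and $w_2(N)$ for $N\geq2$ occur. On these ranges we need two facts:
\begin{itemize}
\item[(a)] $w_2(N)$ is increasing and lies in $[4,6]$, and $w_1(N)/N^2$ is increasing and lies in $[1,36]$;
\item[(b)] $w_i(N+1)/w_i(N)\leq e^{p/N}$ for an absolute constant $p$, since $w_i$ is a positive rational function.
\end{itemize}
Keeping only the first term of~\eqref{eq:rec} gives
\begin{equation}\label{eq:handle}
F(v,g)\geq (v+2g)^2\,F(v,g-1)\qquad(g\geq1).
\end{equation}

Let $\U(v,g)$ be the set of rooted plane trees with $v$ leaves, $g$ \emph{unary} nodes (one child) and $v-1$ \emph{binary} nodes (two children). Such a tree has at most $2N$ nodes. The \emph{size} $|x|$ of a node $x$ is the number of leaves plus twice the number of unary nodes in the subtree rooted at $x$, including $x$ itself. Sizes increase strictly towards the root, whose size $N$ we also call the size of the tree. Decomposing a tree at its root and using~\eqref{eq:rec}, we get by induction
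\[
F(v,g)=\sum_{u\in\U(v,g)}W(u),\qquad\text{where}\quad W(u)=\prod_{x\text{ unary}}w_1(|x|)\prod_{x\text{ binary}}w_2(|x|).
\]

To \emph{graft} a tree $u_1$ at a node $z$ of a tree $u_2$, put in the place of $z$ a new binary node whose children are $z$ and the root of $u_1$, in either order. Call the result $u$, and let $N_1$ be the size of $u_1$. The sizes of the ancestors of $z$ increase by $N_1$ and no other size changes. (Ancestors are always meant strictly.) Hence (a) and (b) give
\begin{equation}\label{eq:graft}
4\prod_{x\text{ unary}}\Big(1+\frac{N_1}{|x|}\Big)^2\ \leq\ \frac{W(u)}{W(u_1)W(u_2)}\ \leq\ 6\exp\Big(pN_1\sum_x\frac1{|x|}\Big),
\end{equation}
where $x$ runs over ancestors of $z$ in $u_2$, and sizes are measured in $u_2$.

\subsection{Supermultiplicativity with an exponential gain}

The \emph{level} of a node is the number of its unary ancestors. Let $\hgt(u)$ be the largest level of a leaf of $u$.

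\begin{lem}\label{lem:branch}
For every $\eps>0$ there is $\alpha>0$ such that, if $g\geq\eps N$, the trees $u\in\U(v,g)$ with $\hgt(u)>\alpha N$ have total weight at least $\frac12F(v,g)$.
\end{lem}

\begin{proof}
Suppose that $\hgt(u)\leq\alpha N$. The unary nodes of a given level have disjoint subtrees, so their sizes sum to at most $N$. Unary nodes occupy $\hgt(u)$ levels, so all their sizes sum to at most $\alpha N^2$. By (a) and the inequality of arithmetic and geometric means,
\[W(u)\leq 6^v\,36^g\prod_{x\text{ unary}}|x|^2\leq 6^N\Big(\frac{\alpha N^2}{g}\Big)^{2g}.\]
A plane tree is determined by its numbers of children listed in depth-first order, so $|\U(v,g)|\leq3^{2N}$. On the other hand, $F(v,0)\geq1$ and~\eqref{eq:handle} give $F(v,g)\geq(g!)^2\geq(g/e)^{2g}$. The trees with $\hgt(u)\leq\alpha N$ therefore account for a fraction of $F(v,g)$ that is at most
\[54^N\Big(\frac{e\alpha N^2}{g^2}\Big)^{2g}\leq\big(54^{1/\eps}e^2\alpha^2\eps^{-4}\big)^g.\]
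Since $g\geq1$, this is at most $\frac12$ when $\alpha$ is small enough in terms of $\eps$.
\end{proof}

\begin{prop}\label{prop:super}
For every $\eps>0$ there is $c>0$ with the following property. Let $v_1,v_2\geq1$, $h_1,h_2\geq0$ and $N_i=v_i+2h_i$. If $h_1+h_2\geq\eps(N_1+N_2)$, then
\[F(v_1,h_1)\,F(v_2,h_2)\leq e^{-c\min(N_1,N_2)}\,F(v_1+v_2,\,h_1+h_2).\]
\end{prop}

\begin{proof}
By symmetry we may assume $h_2\geq\eps N_2$. Take $\alpha$ from Lemma~\ref{lem:branch}. Let $u_1\in\U(v_1,h_1)$ be arbitrary and let $u_2\in\U(v_2,h_2)$ satisfy $\hgt(u_2)>\alpha N_2$. Graft $u_1$, as the left child, at the leftmost leaf of maximal level of $u_2$. This gives a tree $u\in\U(v_1+v_2,h_1+h_2)$.

The map $(u_1,u_2)\mapsto u$ is injective. Indeed, the maximal level in $u$ is attained at a leaf of $u_1$ and at no leaf to the left of $u_1$. So the leftmost leaf of maximal level of $u$ lies in $u_1$, and the root of $u_1$ is the unique node of size $N_1$ on the path from this leaf to the root of $u$.

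By~\eqref{eq:graft},
\[\frac{W(u)}{W(u_1)W(u_2)}\geq4\Big(1+\frac{N_1}{N_2}\Big)^{2\alpha N_2}\geq4\cdot4^{\alpha\min(N_1,N_2)},\]
because $1+a\geq2^{\min(a,1)}$ for $a\geq0$. Summing over $(u_1,u_2)$ and using Lemma~\ref{lem:branch} proves the claim with $c=\alpha\log4$.
\end{proof}

\subsection{The cost of adding vertices}

\begin{lem}\label{lem:ratio}
For every $\eps>0$ there is $C\geq2$ such that, if $v\geq\eps N$, then $F(v+m,g)\leq C^mF(v,g)$ for all $m\geq0$.
\end{lem}

\begin{proof}
Since $v/(v+2g)$ is nondecreasing in $v$, it suffices to treat $m=1$. For a leaf $y$ of $u\in\U(v+1,g)$, let $H(y)$ be the sum of $1/|x|$ over the ancestors $x$ of $y$. There are $v+g\leq N$ internal nodes, and each such node $x$ is an ancestor of at most $|x|$ leaves. Hence $\sum_yH(y)\leq N\leq v/\eps$, and at least $v/2$ leaves satisfy $H(y)\leq2/\eps$. Call these leaves \emph{good}.

Let $y$ be good, and let $j$ be the number of unary nodes between $y$ and its nearest binary ancestor. These nodes and $y$ form the unique tree $u_1$ of $\U(1,j)$, and $u$ is obtained by grafting $u_1$ on a tree $u_2\in\U(v,g-j)$. As $\frac13+\frac15+\dots+\frac1{2j+1}\leq2/\eps$, the size $2j+1$ of $u_1$ is at most some integer $M=M(\eps)$. In particular $W(u_1)$ is bounded, and the size in $u$ of a node of $u_2$ is at most $M+1$ times its size in $u_2$. So~\eqref{eq:graft} gives
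\[W(u)\leq6e^{2pM(M+1)/\eps}\,W(u_1)W(u_2)\leq C'\,W(u_2),\]
with $C'$ depending only on $\eps$. A given $u_2$ determines $j$, and it arises from at most $4N$ pairs $(u,y)$, since one only has to choose a node of $u_2$ and an order of the two children. Summing over all pairs $(u,y)$ with $y$ good, and then using~\eqref{eq:handle}, we get
\[\frac v2\,F(v+1,g)\leq4NC'\sum_{j=0}^{\min(g,M-1)}F(v,g-j)\leq4NC'M\,F(v,g).\]
Since $N/v\leq1/\eps$, the lemma follows.
\end{proof}

\section{Isoperimetric inequalities}\label{sec:iso}

From now on we write $g=g_n$ and $v=n+2-2g$, and we set $\eps=\frac18\min(\theta,1-2\theta)$. We take $n\geq4$ large enough that
\[g\geq4\eps n\qquad\text{and}\qquad v\geq\eps(n+2).\]
Let $c$ and $C$ be the constants of Proposition~\ref{prop:super} and Lemma~\ref{lem:ratio} for this $\eps$. Fix $\delta\in(0,\eps]$ so small that $(36C^3)^\delta\leq e^{c/4}$.

We first turn a triangulation with a cut into two triangulations. Counting sides of triangles shows that $|A|+|\partial A|$ is even for every set $A$ of faces.

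\begin{lem}\label{lem:cut}
Let $1\leq k\leq n$ and $\ell\geq1$ with $k+\ell$ even, and put $n_1=\frac{k+\ell}2$ and $n_2=\frac{2n-k+\ell}2$. The number of pairs $(t,A)$, where $t\in\T(2n,g)$ and $A$ is a cut of $t$ with $|A|=k$ and $|\partial A|=\ell$, is at most
\[\sum_{s=1}^{\ell}\ \sum_{h_1+h_2=g+1-s}6n\,(36n_1n_2)^{s-1}\,\tau(n_1,h_1)\,\tau(n_2,h_2).\]
\end{lem}

\begin{proof}
Take the triangles outside $A$ and glue them only along the edges that have no side in $A$. This gives a connected surface $S$ whose boundary consists of $s$ disjoint cycles, for some $1\leq s\leq\ell$, with $\ell$ edges and $\ell$ vertices in all. (A vertex of $t$ incident to $A$ gives one boundary vertex of $S$ for each maximal run of consecutive corners around it that lie outside $A$.) Build two triangulations:
\begin{itemize}
\item $t_1$ is obtained from $t$ by replacing $S$ with $s$ disjoint wheels having the same oriented boundary cycles, glued to the triangles of $A$ exactly as $S$ was;
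\item $t_2$ is obtained from $S$ by closing each boundary cycle with a wheel.
\end{itemize}
Both are connected because $A$ is a cut, and $t_i$ has $2n_i$ faces. Say that $t_i$ has $v_i$ vertices and genus $h_i$. In passing from $t$ to $t_1$, each run of corners as above is replaced by two corners of a wheel. So the vertices of $t_1$ are the vertices of $t$ incident to $A$, and $s$ centres. The vertices of $t_2$ are the other vertices of $t$, the $\ell$ boundary vertices of $S$, and $s$ centres. Hence $v_1+v_2=v+\ell+2s$. Since $n_1+n_2=n+\ell$, Euler's formula makes this equivalent to $h_1+h_2=g+1-s$.

Number the boundary cycles of $S$ and choose a vertex on each, arbitrarily. In $t_1$ and in $t_2$, mark the spokes leading to these $s$ vertices, oriented away from the centres, and take the first as the root. For given $s,h_1,h_2$, there are at most $(6n_i)^{s-1}\tau(n_i,h_i)$ possibilities for the marked map $t_i$.

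The wheels can be recognised as the triangles around the origins of the marked edges. Remove them, and glue each hole of $t_1$ to the hole of $t_2$ with the same number, aligning the corners where the marked spokes ended. This recovers $(t,A)$ except for the root of $t$, for which there are at most $6n$ choices.
\end{proof}

\begin{lem}\label{lem:moment}
For $1\leq k\leq n$, let $X_k$ be the number of cuts $A$ of $\bT$ with $|A|=k$ and $|\partial A|\leq\delta k$. Then
\[\E[X_k]\leq12\,n\,k^3e^{-ck/4}.\]
\end{lem}

\begin{proof}
Let $\ell\leq\delta k$, and consider a nonzero term of the sum in Lemma~\ref{lem:cut}. Put $v_i=n_i+2-2h_i\geq1$ and $N_i=n_i+2$, so that $v_1+v_2=v+\ell+2s$. We have $k/2\leq n_1\leq n_2\leq n$ and
\[h_1+h_2\geq g-\ell\geq3\eps n\geq\eps(n+\ell+4)=\eps(N_1+N_2).\]
Apply Proposition~\ref{prop:super}, then~\eqref{eq:handle} $s-1$ times (at sizes larger than $n$), then Lemma~\ref{lem:ratio}:
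\begin{align*}
F(v_1,h_1)F(v_2,h_2)&\leq e^{-ck/2}\,F(v+\ell+2s,\,g+1-s)\\
&\leq e^{-ck/2}\,n^{-2(s-1)}\,F(v+\ell+2s,\,g)\\
&\leq e^{-ck/2}\,n^{-2(s-1)}\,C^{3\ell}\,F(v,g).
\end{align*}
By~\eqref{eq:Ftau} and the inequality $(6n_1+4)(6n_2+4)\geq6n+4$, it follows that
\[6n\,(36n_1n_2)^{s-1}\,\frac{\tau(n_1,h_1)\tau(n_2,h_2)}{\tau(n,g)}\leq6n\,(36C^3)^\ell e^{-ck/2}\leq6n\,e^{-ck/4}.\]
Finally $1\leq s\leq\ell\leq k$ and $0\leq h_1\leq\frac{n_1+1}2\leq k$, so there are at most $2k^3$ triples $(\ell,s,h_1)$ to sum over.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Take $K=24/c$. By Lemma~\ref{lem:moment}, the conclusion fails with probability at most
\[\sum_{K\log n\leq k\leq n}\E[X_k]\leq12\,n^5\,n^{-cK/4}=\frac{12}n.\qedhere\]
\end{proof}

\section{Distances}\label{sec:dist}

\subsection{Lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:diam}]
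Consider $t\in\T(2n,g)$ with an oriented path of length $\ell\geq1$ whose vertices are distinct. Slit the path open, fill the hole with a wheel of perimeter $2\ell$, and root the result at the spoke leading to the start of the path. This is an element of $\T(2n+2\ell,g)$. Removing the wheel and closing the slit recovers $t$ and the path, up to at most $6n$ choices for the root of $t$. By~\eqref{eq:Ftau} and Lemma~\ref{lem:ratio}, the expected number of such paths in $\bT$ is therefore at most
\[6n\,\frac{\tau(n+\ell,g)}{\tau(n,g)}\leq6n\,\frac{F(v+\ell,g)}{F(v,g)}\leq6n\,C^\ell.\]
If the diameter is at most $r$, there are at least $v(v-1)$ such paths of length at most $r$. For $r=\frac{\log n}{2\log C}$, Markov's inequality and $v\geq\eps n$ give
\[\P\big(\diam(\bT)\leq r\big)\leq\frac{6n\,r\,C^r}{v(v-1)}=O\Big(\frac{\log n}{\sqrt n}\Big).\qedhere\]
\end{proof}

\subsection{Upper bound}\label{sec:upper}

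\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:diam}]
Assume that the conclusion of Theorem~\ref{thm:iso} holds, and let $L=\lceil K\log n\rceil$. We first bound the diameter $D$ of the dual graph, and for this we may assume $D>2L$. Let $x$ and $y$ be faces at dual distance $D$. For $0\leq r<D$, remove the dual ball of radius $r$ around $x$. Let $Y_r$ be the connected component of $y$ in what remains, and let $A_r$ be the set of all faces not in $Y_r$.

The set $A_r$ consists of the ball and of components adjacent to it, so it is connected. Thus $A_r$ and $Y_r$ are cuts. A geodesic from $x$ to $y$ shows that $|A_r|\geq r$ and $|Y_r|\geq D-r$. Now let $L\leq r<D-L$. We have $A_r\subset A_{r+1}$. Every edge of $\partial A_r$ borders a face of $Y_r$ at distance $r+1$ from $x$, and this face belongs to $A_{r+1}$. Faces have three sides, so Theorem~\ref{thm:iso}, applied to the smaller of $A_r$ and $Y_r$, gives
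\[|A_{r+1}|-|A_r|=|Y_r|-|Y_{r+1}|\geq\frac13|\partial A_r|\geq\frac\delta3\min\big(|A_r|,|Y_r|\big).\]
The ratio $|A_r|/|Y_r|$ is therefore multiplied by at least $1+\delta/3$ at each of these $D-2L$ steps. It stays between $\frac1{2n}$ and $2n$, so
\[D\leq2L+\frac{2\log(2n)}{\log(1+\delta/3)}.\]

Finally, adjacent faces share a vertex, and two vertices of one triangle are equal or adjacent. Hence $\diam(\bT)\leq D+1\leq C_\theta\log n$, with $C_\theta$ depending only on $K$ and $\delta$.
\end{proof}

\end{document}
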